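\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ra}{\mathfrak{R}}
\newcommand{\cs}{\mathbf{\Sigma}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hs}{H^{\mathrm{sc}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A Short Proof of Relative Haag Duality\\ for Free Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
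\maketitle

\begin{abstract}
We give a short proof of Camassa's theorem on Haag duality relative to a
subregion $M$ of Minkowski space-time, for the free scalar and
electromagnetic field in space dimension $d\geq2$. One cutoff of the Cauchy
data on a flat surface gives a decomposition of one-particle spaces. From it
we read off duality for a double cone and for its causal complement in $M$,
for both fields and all masses at once. We also prove duality for cone-shaped
regions of the forward light cone, including the dimensions in which the
electromagnetic field is not conformally covariant.
\end{abstract}

\section{Introduction and Motivations}

Haag duality says that the algebra of observables of a region is as large as
locality permits \cite{Haag}, and it is a basic input of the theory of
superselection sectors \cite{DHR}. To deal with electric charges, Buchholz
proposed to confine all observations to a forward light cone $V_+$
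\cite{Buc}, a programme later developed with Roberts \cite{BR}. The algebra
of the ambient region $M$ may then be reducible, and commutants have to be
taken inside it. If $^c$ denotes both this relative commutant and the causal
complement in $M$, a region $O$ gives rise to two statements,
\begin{align}
\Ra(O^c)^c&=\Ra(O),\label{eq:first}\\
\Ra(O)^c&=\Ra(O^c),\label{eq:second}
\end{align}
and neither is a formal consequence of the other.

For free fields on the whole of Minkowski space-time, duality goes back to
Araki \cite{Ara1,Ara2}; see also \cite{LRT}, the review \cite{GP} and, for
curved space-times, \cite{Ver}. The relative version is due to Camassa
\cite{Cam}. His main result is \eqref{eq:first} for a double cone in a
globally hyperbolic $M$, for the scalar and the electromagnetic field
(Theorems 4.8 and 5.4 of the arXiv version). He also treats
\eqref{eq:second} for the scalar field, by different arguments for $m>0$ and
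$m=0$, both given for $M=V_+$. Finally, he treats \eqref{eq:first} for the
electromagnetic field on cone-shaped regions of $V_+$ (Theorem 5.14). We know
of no other proof of these results.

Our technique is to prove a single identity between subspaces of the
one-particle space of Minkowski space-time:
\begin{equation}\label{eq:key}
H(O^c)'=H(O)+H(M)'.
\end{equation}
Here the prime is the symplectic complement, and the sum needs no closure.
The reason for \eqref{eq:key} is that a solution vanishing on $O^c$ has
Cauchy data which vanish in a shell around the base of $O$. The part inside
the shell belongs to $H(O)$, and the remainder vanishes on all of $M$. Taking
complements in \eqref{eq:key} gives \eqref{eq:second}, and intersecting with
$H(M)$ gives \eqref{eq:first}. Several ingredients of \cite{Cam} are
thereby dispensed with: Cauchy data on curved surfaces, the extension of a
ball to a Cauchy surface of $M$, supports of gauge equivalence classes, the
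irreducibility of the massive light cone algebra, and outer regularity of
shells by means of diffeomorphisms. For double cones no conformal map is
needed, and we do not assume ordinary Haag duality.

One hypothesis should be pointed out. In Section 2 of \cite{Cam} the
symplectic form is assumed to be non-degenerate on the ambient one-particle
space, which means that $\Ra(M)$ is a factor. The assumption is not repeated
in the theorems there, but it cannot be omitted: we show that it is
\emph{equivalent} to \eqref{eq:first}, and that it fails for some irregular
$M$. We verify it for Minkowski space-time, light cones, wedges and double
cones. Relation \eqref{eq:second} holds without it.

The approximation by dilations and mollifiers in Lemma \ref{lem:star} is
that of Leyland, Roberts and Testard \cite{LRT}. Smooth cutoffs of Cauchy
data are a standard device, and \cite{Cam} uses one for the cone-shaped
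regions. A formula of the same shape as \eqref{eq:key}, with the reducibility
caused by a thermal state, was proved by Galanda and Sangaletti \cite{GS}.

Sections \ref{s:fock} and \ref{s:geom} fix the setting. Section \ref{s:main}
contains the main result, Theorem \ref{thm:main}, and its whole proof. Section
\ref{s:cones} proves both relations for the cone-shaped regions, Theorem
\ref{thm:cones}; both are assumed in \cite{BR}. There we keep Camassa's
reduction by a conformal map. For the electromagnetic field that reduction is
available only when $d=3$ (see \cite{ENR}), so we add an argument for the
other dimensions. The Appendix exhibits an ambient algebra with a centre.

\section{Fock Representation}\label{s:fock}

Let $H_0$ be a complex Hilbert space and $\sigma$ the imaginary part of its
scalar product. For a real subspace $V$, put
$V'=\{\xi:\sigma(\xi,V)=0\}$, so that $V''=\overline V$. Let $\Ra(V)$ be the
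von Neumann algebra on Fock space generated by the Weyl operators of the
vectors in $V$. We use the following theorem, as does \cite{Cam}.

\begin{thm}[Araki \cite{Ara1}]\label{thm:araki}
For closed real subspaces $V,W\subset H_0$,
\[
\Ra(V)'=\Ra(V'),\quad \Ra(V)\cap\Ra(W)=\Ra(V\cap W),\quad
\Ra(V)\vee\Ra(W)=\Ra(\overline{V+W}),
\]
and $\Ra(V)=\Ra(W)$ if and only if $V=W$.
\end{thm}

Below, each open set $U$ of space-time is given a closed real subspace $H(U)$.
We write $\Ra(U)=\Ra(H(U))$ and, for $U$ in the ambient region $M$,
\begin{equation}\label{eq:relcomm}
\Ra(U)^c:=\Ra(U)'\cap\Ra(M)=\Ra\big(H(U)'\cap H(M)\big).
\end{equation}
In particular the centre of $\Ra(M)$ is $\Ra(Z)$, where $Z=H(M)'\cap H(M)$.

\section{Geometric Structure of the Field Equations}\label{s:geom}

\subsection{Causal Structure}

Points of $\R^{d+1}$, $d\geq2$, are written $x=(t,\bx)$. The metric
$\eta_{\mu\nu}$ has signature $(+,-,\dots,-)$, and $\R^d$ is identified with
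the surface $t=0$. The diamond over an open set $\bS\subset\R^d$ is
\[
C(\bS)=\{(t,\bx):|t|<\dist(\bx,\R^d\setminus\bS)\}.
\]
A double cone is a Poincar\'e transform of the diamond over a ball. The causal
future and past of a set are denoted by $J_\pm$.

The ambient region $M$ is open and \emph{causally convex}:
$J_+(x)\cap J_-(y)\subset M$ for all $x,y\in M$. This covers the regions of
\cite{Cam}, where $M$ has a Cauchy surface whose points are taken to be
mutually spacelike in $\R^{d+1}$. Indeed, a causal curve that left such an $M$
and re-entered it would produce two causally related points of that surface.

For $U\subset M$, let $U^c$ be the interior of the set of points of $M$
spacelike to all of $U$. If $\bB$ is a ball and $C(\bB)\subset M$, then
\[
C(\bB)^c=M\setminus\big(J_+(\overline\bB)\cup J_-(\overline\bB)\big).
\]

\subsection{One-Particle Hilbert Spaces}

We describe the usual vacuum one-particle spaces as spaces of real
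distributional solutions. Let $\omega=(\bp^2+m^2)^{1/2}$, and let $K_\pm$ be
the space of real distributions $w$ on $\R^d$ with
$\hat w\in L^2(\omega^{\pm1}d\bp)$. Since $d\geq2$, both weights are locally
integrable. Let $E$ be the retarded minus the advanced Green operator of
$\square+m^2$.

\emph{Scalar field.} $H_0$ consists of the solutions of $(\square+m^2)u=0$
with Cauchy data $(u_0,u_1)\in K_+\oplus K_-$. The map
$u\mapsto\omega^{1/2}\hat u_0+i\omega^{-1/2}\hat u_1$ identifies it with
$L^2(\R^d)$, and $\sigma(u,v)=\int(u_0v_1-u_1v_0)$. The space $H(U)$ is the
closure of $EC_c^\infty(U)$, and Green's formula gives
$\sigma(u,Ef)=\int uf$. When the massless scalar field appears alongside the
electromagnetic one, we write $\Hs_0$ and $\Hs(U)$ for its spaces.

\emph{Electromagnetic field.} Here $m=0$, and $H_0$ consists of the $2$-forms
$F$ solving Maxwell's equations whose Cauchy data $\be,\bb$, defined by
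$F=\dd t\wedge\be+\bb$ at $t=0$, have all components in $K_-$. The data are
subject only to the constraints $\dv\be=0$ and $\dd\bb=0$. A \emph{Lorenz
potential} of $F$ is a $1$-form $A$ with components in $\Hs_0$ such that
$\dd A=F$ and $\partial^\mu A_\mu=0$. Exactly one of these has $A_0=0$. This
Coulomb potential, with value $\ba$ at $t=0$, embeds $H_0$ in $(\Hs_0)^d$ as
a closed complex subspace, and
\begin{equation}\label{eq:sigmaEM}
\sigma(F,\tilde F)=\int(\ba\cdot\tilde\be-\be\cdot\tilde\ba)
=-\sigma(A_\mu,\tilde A^\mu).
\end{equation}
The last expression is valid for all Lorenz potentials, because in momentum
space they are orthogonal to the null vector $p$ and differ by multiples of
it. As in \cite{Cam}, $H(U)$ is the closure of the set of fields $\dd Ej$,
where $j$ is a smooth $1$-form with compact support in $U$ and
$\partial^\mu j_\mu=0$. Thus $\sigma(F,\dd Ej)=-\int A_\mu j^\mu$.

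We use the Poincar\'e lemma with compact supports \cite[\S5]{BT}: in a
contractible open subset of $\R^n$, a closed smooth $k$-form of compact
support has a primitive of compact support, provided that $k<n$ or that its
integral vanishes.

A vector of $H_0$ is a smooth function of $t$ with values in distributions.
So if it vanishes on an open set $U$, its Cauchy data vanish on $U\cap\R^d$.
The other facts we need are equally standard (cf.\ \cite{Dim1,Dim2}).

\begin{prop}\label{pro:basic}
Let $U\subset\R^{d+1}$ and $\bS\subset\R^d$ be open.
\begin{enumerate}
\item[(a)] The vectors of $H(U)'$ vanish on $U$. Conversely, a vector
vanishing on $U$ lies in $H(U)'$, provided in the electromagnetic case that
$U$ is contractible.
\item[(b)] If $U_1$ is spacelike to $U$, then $H(U_1)\subset H(U)'$. A vector
whose Cauchy data vanish on $\bS$ vanishes on $C(\bS)$.
\item[(c)] If $\bS\subset U$, then $H(U)$ contains the vectors with Cauchy
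data $(u_0,u_1)$, respectively $(\be,\dd\ba)$ with $\dv\be=0$, whenever
$u_0,u_1$, respectively $\be,\ba$, are smooth with compact support in $\bS$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The scalar case is the formula for $\sigma(u,Ef)$. In the other case, take
$j^\nu=\partial_\mu f^{\mu\nu}$ with $f$ an antisymmetric test tensor in $U$;
then $\sigma(F,\dd Ej)=\frac12\int F_{\mu\nu}f^{\mu\nu}$. For contractible $U$
every $j$ has this form, by the Poincar\'e lemma.

(b) Both claims express the finite speed of propagation.

(c) Let $\theta(t)$ rise smoothly from $0$ to $1$ in a short interval around
$t=0$. Then $u=Ef$, where $f=(\square+m^2)(\theta u)$ has compact support in
$U$. In the electromagnetic case, solve $\square A=0$ with $A=(0,\ba)$ and
$\partial_tA=(\dv\ba,\be)$ at $t=0$, so that $\partial^\mu A_\mu=0$. Then
$j=\square(\theta A)-\dd(\dot\theta A_0)$ is conserved, has compact support in
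$U$, and satisfies $\dd Ej=\dd A$.
\end{proof}

\section{Scalar and Electromagnetic Free Field}\label{s:main}

\subsection{Haag Duality and One-Particle Space Duality}

\begin{thm}\label{thm:main}
Consider the free scalar field of mass $m\geq0$ or the free electromagnetic
field, in the vacuum representation, with $d\geq2$. Let $M$ be open and
causally convex, and contractible in the electromagnetic case. For every
double cone $O$ with $\overline O\subset M$,
\[
\Ra(O)^c=\Ra(O^c),\qquad
\Ra(O^c)^c=\Ra(O)\vee\big(\Ra(M)'\cap\Ra(M)\big).
\]
Moreover, $\Ra(O^c)^c=\Ra(O)$ if and only if $\sigma$ is non-degenerate on
$H(M)$.
\end{thm}

This is a consequence of the following statement, proved in the next
subsection.

\begin{thm}\label{thm:split}
Under the same assumptions, $H(O^c)'=H(O)+H(M)'$, and the sum is direct.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take symplectic complements in Theorem \ref{thm:split}, or intersect it with
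$H(M)$ and use $H(O)\subset H(M)$. The results are
\[
H(O^c)=H(O)'\cap H(M),\qquad H(O^c)'\cap H(M)=H(O)+Z.
\]
The last sum is direct, so it equals $H(O)$ exactly when $Z=0$. Now apply
\eqref{eq:relcomm} and Theorem \ref{thm:araki}.
\end{proof}

\subsection{Decomposition for a Double Cone}

We need three elementary lemmas. The first allows us to cut off Cauchy data,
the second identifies the inner piece, and the third the outer piece.

\begin{lem}\label{lem:cut}
If $w\in K_\pm$ and $\chi\in C_c^\infty(\R^d)$, then $\chi w\in K_\pm$.
\end{lem}

\begin{proof}
Splitting $\hat w$ at $|\bp|=1$ writes $w$ as a smooth function plus an
element of the Sobolev space $W^{\pm1/2}$. Sobolev spaces are stable under
multiplication by test functions, so $\chi w\in W^{\pm1/2}$. Hence
$\int|\widehat{\chi w}|^2\omega^{\pm1}d\bp$ converges at infinity. It
converges at the origin because $\widehat{\chi w}$ is continuous.
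\end{proof}

The proof shows that the compactly supported elements of $K_\pm$ are those
of $W^{\pm1/2}$, whatever the mass.

\begin{lem}\label{lem:star}
Let $\bS\subset\R^d$ be bounded and open, with a point $\mathbf c\in\bS$ such
that $\lambda\overline\bS+(1-\lambda)\mathbf c\subset\bS$ for $0<\lambda<1$.
Let $\xi\in H_0$ have Cauchy data supported in $\overline\bS$. For the
electromagnetic field with $d=2$, assume also that $\int\bb=0$. Then
$\xi\in H(C(\bS))$.
\end{lem}

\begin{proof}
Take $\mathbf c=0$. Since
$\lambda\leq\omega(\lambda\bp)/\omega(\bp)\leq1$, the dilations
$w\mapsto w(\cdot/\lambda)$ are uniformly bounded on $K_\pm$ for
$\frac12\leq\lambda\leq1$. As $\lambda\to1$ they converge to the identity on
the dense set where $\hat w\in C_c(\R^d)$, hence strongly. Mollifiers also
converge strongly to the identity, by dominated convergence. Both operations
preserve the constraints and the condition $\int\bb=0$. Dilating and then
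mollifying, we may therefore assume that the data are smooth with compact
support in $\bS$. In the electromagnetic case the Poincar\'e lemma gives
$\bb=\dd\ba$ with $\ba$ of the same kind. Apply Proposition
\ref{pro:basic}(c).
\end{proof}

\begin{lem}\label{lem:prop}
Let $\bB\subset\R^d$ be a ball such that $O=C(\bB)$ has closure in $M$. A
distribution $u$ on $M$ that solves $(\square+m^2)u=0$, and vanishes on $O^c$
and near $\overline\bB$, is zero.
\end{lem}

\begin{proof}
The support of $u$ lies in the union of the closed sets $J_\pm(\overline\bB)$
and avoids their intersection $\overline\bB$. So $u=u_++u_-$, with solutions
$u_\pm$ supported in $J_\pm(\overline\bB)$. Given $f\in C_c^\infty(M)$, let $v$
be the advanced solution of $(\square+m^2)v=f$. The supports of $u_+$ and $v$
meet inside $J_+(\overline\bB)\cap J_-(\supp f)$, a compact set which lies in
$M$ by causal convexity. We may thus integrate by parts:
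$\int u_+f=\int v\,(\square+m^2)u_+=0$. Likewise $u_-=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
By Poincar\'e covariance, $O=C(\bB)$ for a ball $\bB\subset\R^d$. Locality and
isotony give $H(O)+H(M)'\subset H(O^c)'$. A vector in $H(O)\cap H(M)'$ has
Cauchy data that vanish both outside $\overline\bB$ and near $\overline\bB$,
so the sum is direct.

Let $\psi\in H(O^c)'$. Choose a slightly larger concentric ball
$\bB_1\subset M$, and $\chi\in C_c^\infty(\bB_1)$ equal to $1$ near
$\overline\bB$. The shell $\bB_1\setminus\overline\bB$ lies in $O^c$, so the
Cauchy data of $\psi$ vanish there. Multiply these data by $\chi$. The
constraints are preserved, since $\dd\chi$ is supported in the shell. By Lemma
\ref{lem:cut} we obtain the data of a vector $\xi\in H_0$. They are supported
in $\overline\bB$ and agree with those of $\psi$ on $\bB_1$.

For the electromagnetic field with $d=2$ we must check the flux. The data
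$\tilde\bb=0$, $\tilde\be=(\partial_2\chi,-\partial_1\chi)$ are supported in
the shell, so they define a vector of $H(O^c)$ by Proposition
\ref{pro:basic}(c). Pairing $\psi$ with it gives
$0=\int\ba\cdot\tilde\be=\int\chi\bb$.

In every case, then, $\xi\in H(O)$ by Lemma \ref{lem:star}. The remainder
$\psi-\xi$ vanishes on $O^c$, because both terms do. It also vanishes on
$C(\bB_1)$, because its data vanish on $\bB_1$. By Lemma \ref{lem:prop},
applied to each component, it vanishes on $M$. Hence $\psi-\xi\in H(M)'$.
\end{proof}

\subsection{Non-Degenerate Ambient Spaces}

The following argument from positivity of the energy is a one-particle form of
ideas of Driessler \cite{Dri} and Longo \cite{Lon}. Double cones are covered
in Remark \ref{rem:dc}.

\begin{prop}\label{pro:factor}
If $M$ is $\R^{d+1}$, $V_+$ or a wedge, then $\sigma$ is non-degenerate on
$H(M)$.
\end{prop}

\begin{proof}
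There is a future directed lightlike vector $n$ with $M+sn\subset M$ for all
$s\geq0$. Let $\zeta\in Z$, and let $\nu$ be its spectral measure for the
translations along $n$. Since $n\cdot p>0$ almost everywhere on the mass
shell, $\nu$ is carried by $(0,\infty)$. For $s\geq0$ the translate of $\zeta$
by $sn$ lies in $H(M)$, so its symplectic product with $\zeta$ vanishes:
$\int\sin(s\lambda)\,d\nu(\lambda)=0$. This extends to all real $s$ by
oddness. Thus $\nu$ is symmetric about $0$, and so $\nu=0$.
\end{proof}

\section{Cone-Shaped Regions in $V_+$}\label{s:cones}

Let $M=V_+$, and let $\cs=\{y\in V_+:y\cdot y=1\}$ carry its hyperbolic
distance. For $\kappa\in\R$ and $\by^\perp=(y^2,\dots,y^d)$, put
\[
\bA=\{y\in\cs:y^1>\kappa|\by^\perp|\},\qquad
O=\{e^\tau y:y\in\cs,\ |\tau|<\dist(y,\cs\setminus\bA)\}.
\]
The points $e^\tau y$ and $y'\in\cs$ are spacelike exactly when
$|\tau|<\dist(y,y')$. So $O$ is the diamond over $\bA$, and $O^c$ is the
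diamond over $\cs\setminus\overline\bA$. Up to a rotation and a dilation, the
regions of \cite{Cam} are those with large $\kappa>0$.

\begin{thm}\label{thm:cones}
For the massless scalar field and for the electromagnetic field, with any
$d\geq2$, the regions $O$ above satisfy $\Ra(O^c)^c=\Ra(O)$ and
$\Ra(O)^c=\Ra(O^c)$.
\end{thm}

A reflection turns $O^c$ into the region with parameter $-\kappa$, and
$O^{cc}=O$. So it suffices to prove the first relation. By \eqref{eq:relcomm}
and locality, this amounts to
\begin{equation}\label{eq:cone}
H(O^c)'\cap H(V_+)\subset H(O).
\end{equation}

\subsection{The Conformally Covariant Case}

Let $\bB_1$ now be the unit ball and $o=(1,\mathbf 0)$. The conformal map
\[
\varphi(x)=o-2\,\frac{x+o}{(x+o)\cdot(x+o)}
\]
takes $V_+$ onto $C(\bB_1)$, and takes $y\in\cs$ to $-\by/(1+y^0)\in\bB_1$. We
use conformal covariance in the following form. For the massless scalar field
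\cite{HL}, and for the electromagnetic field with $d=3$ \cite{His}, there is
an isometry of $H(V_+)$ onto $H(C(\bB_1))$ that preserves $\sigma$ and maps
$H(U)$ onto $H(\varphi U)$ for contractible open $U\subset V_+$.

\begin{lem}\label{lem:sphere}
No non-zero element of $K_\pm$ is supported on a sphere.
\end{lem}

\begin{proof}
We may take $m=0$ and the sphere $\partial\bB_1$. Consider the scalar solution
that has the given element as one Cauchy datum and $0$ as the other. It lies in
$H(C(\bB_1))$ by Lemma \ref{lem:star}, and in $H(C(\bB_1))'$ because it
vanishes on $C(\bB_1)$. By conformal covariance and Proposition
\ref{pro:factor}, it is zero.
\end{proof}

\begin{rem}\label{rem:dc}
It follows that $\sigma$ is non-degenerate on $H(M)$ when $M$ is a double
cone, for all the fields of Theorem \ref{thm:main}. Indeed, the data of a
vector in $Z$ are supported on the boundary of the base of $M$.
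\end{rem}

\begin{proof}[Proof of \eqref{eq:cone} for the scalar field, and for the
electromagnetic field with $d=3$]
Put $\bS=\varphi(\bA)=\{\bx\in\bB_1:-x^1>\kappa|\bx^\perp|\}$. We have to show
that a vector $\xi\in H(C(\bB_1))$ vanishing on
$C(\bB_1\setminus\overline\bS)$ lies in $H(C(\bS))$. Its data are supported in
$\overline\bS\cup\partial\bB_1$. Their product with any
$\chi\in C_c^\infty(\R^d\setminus\overline\bS)$ is zero, by Lemmas
\ref{lem:cut} and \ref{lem:sphere}. So they are supported in $\overline\bS$,
and Lemma \ref{lem:star} applies with $\mathbf c=(-\frac12,0,\dots,0)$.
\end{proof}

\subsection{The Electromagnetic Field for $d\neq3$}

We reduce this case to the scalar one. Let $G$ be the group generated by the
dilations and the proper orthochronous Lorentz transformations, and let
$\Lambda_s$ be the boosts in the direction $x^1$.

\begin{lem}\label{lem:semigroup}
For $s>0$, the boost $\Lambda_s$ is an interior point of
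$G_O=\{g\in G:gO\subset O\}$.
\end{lem}

\begin{proof}
By the formula for $O$, we have $e^\tau\Lambda\in G_O$ whenever
$\dist(\Lambda\bA,\cs\setminus\bA)>|\tau|$. In the Klein model
$y\mapsto\by/y^0$, the rays of $\overline{V_+}$ form the closed unit ball, on
which the Lorentz group acts continuously. The boost $\Lambda_s$ fixes
$\by^\perp$ and strictly increases $y^1$ on $\overline{V_+}\setminus\{0\}$. So
the closures of $\Lambda_s\bA$ and $\cs\setminus\bA$ in the closed ball are
disjoint. Their Euclidean distance stays bounded below when $\Lambda_s$ is
slightly varied, and the hyperbolic distance is at least the Euclidean one.
\end{proof}

The group $G$ acts on $\Hs_0$ and $H_0$ by push-forward. These actions are
strongly continuous, are by multiples of unitaries, and preserve the spaces of
$V_+$. On functions the generators are $D=x^\mu\partial_\mu$ and
$L_{\mu\nu}=x_\mu\partial_\nu-x_\nu\partial_\mu$. Let $\cD$ and $\cL$ be the
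Lie derivatives of forms along $D$ and $L_{01}$; they commute. The Lorentz
generators are antisymmetric for $\sigma$, whereas scaling in
\eqref{eq:sigmaEM} gives, on smooth vectors,
\begin{equation}\label{eq:scaling}
\sigma(\cD F,\tilde F)+\sigma(F,\cD\tilde F)=(3-d)\,\sigma(F,\tilde F).
\end{equation}
For $\rho\in C_c^\infty(G)$, call $F^\rho=\int\rho(g)\,gF\,dg$ a
\emph{regularization} of $F$. Define
\[
P_\nu(F)=x^\mu F_{\mu\nu},\qquad
Q_\nu(F)=x_0F_{1\nu}+x_1F_{\nu0}+x_\nu F_{01}.
\]
These expressions vanish wherever $F$ does. It is classical that they solve
the wave equation.

\begin{lem}\label{lem:identity}
Let $F,\tilde F$ be regularizations of vectors of $H_0$. Then $P_\nu(F)$ and
$Q_\nu(F)$ lie in $\Hs_0$, and they lie in $\Hs(V_+)$ if $F$ is a
regularization of a vector of $H(V_+)$. Moreover,
\begin{equation}\label{eq:identity}
\sigma(\cL F,\cD\tilde F)=-\sigma\big(Q_\nu(F),P^\nu(\tilde F)\big).
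\end{equation}
\end{lem}

\begin{proof}
Write $F=F_*^\rho$, and regularize any Lorenz potential of $F_*$ with the same
$\rho$. This gives a Lorenz potential $A$ of $F$ whose components are smooth
vectors for $G$, and
\[
P_\nu(F)=DA_\nu+L_{\nu\mu}A^\mu,\qquad
Q_\nu(F)=L_{01}A_\nu+L_{1\nu}A_0+L_{\nu0}A_1.
\]
Starting from the Coulomb potential, we see that these are smooth vectors of
$\Hs_0$ which depend continuously on $F_*$. If $F_*=\dd Ej$ with $j$ supported
in $V_+$, we may start from $Ej$ instead, and they lie in $\Hs(V_+)$. By
continuity this remains true for all $F_*\in H(V_+)$.

Put $B=P(\tilde F)$. Then $\dd B=\cD\tilde F$ by Cartan's formula,
$\partial^\nu B_\nu=0$ by Maxwell's equations, and $x^\nu B_\nu=0$. So $B$ is a
Lorenz potential of $\cD\tilde F$, and
\[
L_{\mu\nu}B^\nu=x_\mu\partial_\nu B^\nu-\partial_\mu(x_\nu B^\nu)+B_\mu=B_\mu.
\]
Consequently $\sigma\big((L_{\mu\nu}+\eta_{\mu\nu})u,B^\nu\big)=0$ for every
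smooth vector $u\in\Hs_0$. On the other hand, $\cL F$ has the Lorenz potential
\begin{align*}
(\cL A)_\nu&=L_{01}A_\nu+\eta_{0\nu}A_1-\eta_{1\nu}A_0\\
&=Q_\nu(F)+(L_{0\nu}+\eta_{0\nu})A_1-(L_{1\nu}+\eta_{1\nu})A_0.
\end{align*}
Insert both potentials in \eqref{eq:sigmaEM}. The last two terms drop out, and
\eqref{eq:identity} remains.
\end{proof}

\begin{proof}[Proof of \eqref{eq:cone} for the electromagnetic field with
$d\neq3$]
Let $F\in H(V_+)$ vanish on $O^c$, and let $\tilde F\in H_0$ vanish on $O$. It
suffices to show that $\sigma(F,\tilde F)=0$, for then $F\in H(O)''=H(O)$.

For $g\in G_O$, the vectors $gF$ and $g^{-1}\tilde F$ satisfy the same
hypotheses. By Lemma \ref{lem:semigroup}, the interior of $G_O$ carries an
approximate identity. So we may replace $F$ and $\tilde F$ by regularizations
that still satisfy the hypotheses. Then $P_\nu(F)$ and $Q_\nu(F)$ lie in
$\Hs(V_+)$ and vanish on $O^c$, so they lie in $\Hs(O)$ by the scalar case.
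Also $P_\nu(\tilde F)$ and $Q_\nu(\tilde F)$ lie in $\Hs(O)'$. Use
\eqref{eq:identity} in both orders, and then \eqref{eq:scaling}:
\[
0=\sigma(\cL\tilde F,\cD F)+\sigma(\cL F,\cD\tilde F)
=\sigma(\cD\cL F,\tilde F)+\sigma(\cL F,\cD\tilde F)
=(3-d)\,\sigma(\cL F,\tilde F).
\]
The same holds with $\Lambda_sF$ in place of $F$, for $s\geq0$. Hence
$\sigma(\Lambda_sF,\tilde F)$ is constant on $s\geq0$. The boosts have no
non-zero invariant vector, since the squared modulus of its wave function
would be integrable and independent of the rapidity. By the mean ergodic
theorem, the constant is $0$.
\end{proof}

\appendix

\section{An Ambient Algebra with a Centre}

We show that non-degeneracy of $\sigma$ on $H(M)$ does not follow from the
geometric assumptions, for either field. Let $N\subset\R$ be the middle-third
Cantor set, and put
\[
\bS=\R^d\setminus\{\bx:x^1\in N,\ x^2\geq0\},\qquad M=C(\bS).
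\]
The region $M$ is causally convex and is the maximal development of its Cauchy
surface $\bS$. It is contractible, as one sees by moving each point to $t=0$
and then in the direction of decreasing $x^2$.

The Cantor measure $\mu$ has finite logarithmic energy, so
$\mu\in W^{-1/2}(\R)$. The space $C_c^\infty(\R\setminus N)$ is dense in
$W^{-1/2}(\R)$, because its annihilator consists of $W^{1/2}$ functions
supported in the null set $N$. Choose $\mu_n\to\mu$ from this space; after a
cutoff, the supports stay in a bounded set. Let $h(x^2,\dots,x^d)$ be a
non-zero test function supported in $x^2>0$, and let $\zeta\neq0$ have the data
\[
(u_0,u_1)=(0,\mu\otimes h),\qquad\text{respectively}\qquad
(\be,\bb)=\big(0,\dd(\mu\otimes h\,\dd x^1)\big).
\]
These data vanish on $\bS$, so $\zeta\in H(M)'$. Replacing $\mu$ by $\mu_n$
gives vectors of $H(M)$, by Proposition \ref{pro:basic}(c). Their data converge
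to those of $\zeta$ in $W^{-1/2}(\R^d)$ with supports in a fixed compact set,
hence in $K_-$. Thus $\zeta\in Z$. By Theorem \ref{thm:main}, relation
\eqref{eq:first} fails for every double cone with closure in this $M$, while
\eqref{eq:second} holds.

\end{document}
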